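\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\,dv_{\g}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{definition}{Definition}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Critical functions and minimizing solutions:\\ a proof by the second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Collion's theorem on minimizing solutions of
$\triangle_{\g}u+hu=fu^{\frac{n+2}{n-2}}$ on a compact Riemannian manifold of dimension $n\geq4$, in the case of equality in Aubin's bound. The pointwise theory of blow-up is replaced by one integral estimate, obtained by testing the second variation with stereographic coordinates. All dimensions $n\geq 4$ are treated together, and no condition is put on the Hessian of $f$.
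\end{abstract}

\section{Introduction}

The Yamabe problem, and more generally the prescription of scalar curvature in a conformal class, ask for positive solutions of equations of the type
\[
(E_{h,f,\g}):\qquad \triangle_{\g}u+hu=fu^{p-1},\qquad p=\frac{2n}{n-2}.
\]
Here $(M,\g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\geq3$, and $\triangle_{\g}=-\dive_{\g}\nabla$. The functions $h$ and $f$ are smooth, with $\sup_Mf>0$. We write $S_{\g}$ for the scalar curvature, and set
\[
I_h(w)=\int_M\big(|\nabla w|_{\g}^2+hw^2\big)\dv,\qquad
\lambda_{h,f,\g}=\inf\Big\{I_h(w):\ w\in H_1^2(M),\ \int_Mf|w|^p\dv=1\Big\}.
\]
A \emph{minimizing solution} is a smooth positive function attaining this infimum. It satisfies $\triangle_{\g}u+hu=\lambda_{h,f,\g}fu^{p-1}$. When $\triangle_{\g}+h$ is coercive, a multiple of it solves $(E_{h,f,\g})$.

Let $K=K(n,2)$ be the best constant in the Euclidean Sobolev inequality \cite{A1,Ta}
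\begin{equation}\label{sobR}
\|w\|_{L^p(\R^n)}^2\leq K^2\|\nabla w\|_{L^2(\R^n)}^2,\qquad w\in C_c^\infty(\R^n).
\end{equation}
A partition of unity gives \cite{A1}, for each $A>K^2$, a constant $B$ such that
\begin{equation}\label{sobM}
\|w\|_{L^p(M)}^2\leq A\|\nabla w\|_{L^2(M)}^2+B\|w\|_{L^2(M)}^2,\qquad w\in H_1^2(M).
\end{equation}
The classical existence result is the following.

\begin{theo}[Aubin \cite{A2}]
If $\triangle_{\g}+h$ is coercive, then $\lambda_{h,f,\g}\leq K^{-2}(\sup_Mf)^{-2/p}$. When the inequality is strict, a minimizing solution exists.
\end{theo}

The case of equality is described with a terminology due to Hebey and Vaugon \cite{HV} for constant $f$, and to Collion \cite{C} in general.

\begin{definition}
For given $f$ and $\g$, the function $h$ is \emph{subcritical} if Aubin's inequality is strict, and \emph{weakly critical} if it is an equality. It is \emph{critical} if it is weakly critical and every $h'\leq h$, $h'\not\equiv h$, with $\triangle_{\g}+h'$ coercive is subcritical.
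\end{definition}

A weakly critical $h$ with a minimizing solution $u$ is critical, since $I_{h'}(u)<I_h(u)$ for all such $h'$.

\section{Statement of the results}

\textbf{Hypothesis (H).} The dimension is $n\geq4$, the operator $\triangle_{\g}+h$ is coercive, and $\sup_Mf>0$.

\medskip
We prove the main theorem of \cite{C}.

\begin{theorem}[Collion]\label{main}
Assume \textbf{(H)}. Let $h$ be weakly critical for $f$ and $\g$, and suppose that
\begin{equation}\tag{$*$}\label{star}
\frac{4(n-1)}{n-2}\,h(P)>S_{\g}(P)-\frac{n-4}{2}\,\frac{\triangle_{\g}f(P)}{f(P)}
\end{equation}
at every maximum point $P$ of $f$. If $h$ is the uniform limit of a sequence $(h_k)$ of subcritical functions, then $(E_{h,f,\g})$ has a minimizing solution, and $h$ is critical.
\end{theorem}

In \cite{C} the approximating functions are also required to lie below $h$ and to converge in $C^{0,\alpha}$; we do not use this. The choice $h_k=h-1/k$ shows that, under \textbf{(H)}, every critical function satisfying \eqref{star} has a minimizing solution.

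For constant $f$ the theorem is due to Djadli and Druet \cite{DD} and to Hebey and Vaugon \cite{HV}. Collion's proof uses Moser iteration, the classification of the rescaled limits, comparison with Green functions, and finally the two-sided pointwise estimates of the $C^0$-theory \cite{DHR}. His second proof avoids the $C^0$-theory, but assumes that the maxima of $f$ are nondegenerate. Related sharp inequalities have been obtained by splitting a function into a bubble and a remainder: see Li and Ricciardi \cite{LR} for $f=1$ and $n\geq6$, Frank, K\"onig and Kova\v{r}\'{\i}k \cite{FKK} for Euclidean domains, and \cite{FJWX} for the sphere. That approach relies on the nondegeneracy of the bubble or on a stability theorem for the Sobolev inequality.

None of these tools is needed below. We use only \eqref{sobR}, \eqref{sobM}, Aubin's theorem and standard elliptic theory, including Trudinger's regularity theorem \cite{Tr}: a nonzero nonnegative $H_1^2$ solution of $(E_{h,f,\g})$ is smooth and positive.

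Several ideas are borrowed. From \cite{DD,C} we keep the plan of inserting truncated minimizers in \eqref{sobR} and comparing all terms with their $L^2$ norm. Proposition~\ref{point} is the usual argument of Lions \cite{L}, and the statement of $L^2$-concentration appears in \cite{DD,C}. Proposition~\ref{centre} is a version of Hersch's lemma \cite{H}, with the centre found as for the conformal barycentre of Douady and Earle \cite{DE}. Summing the second variation over balanced coordinates of the sphere is the method by which Chang and Yang \cite{CY} and Frank and Lieb \cite{FL} identify extremal functions; see \cite{CM} for a recent use on submanifolds. Our contribution is to apply this method in normal coordinates, where it gives an a priori estimate (Proposition~\ref{key}), and to show that this estimate suffices for Theorem~\ref{main}.

\section{Three elementary tools}

The symbols $\nabla$, $\dive$, $|\cdot|$ and $\triangle_e=-\sum_i\partial_{ii}$ are Euclidean in integrals with respect to $dx$. For $x\in\R^n$ and a parameter $\mu>0$ we write
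\[
r=|x|,\qquad \rho=\mu^2+r^2,\qquad \Phi=\frac{(2\mu x,\ \mu^2-r^2)}{\rho}\in\R^{n+1},\qquad X=-(n-2)\frac{x}{\rho}.
\]
Thus $\Phi$ is an inverse stereographic projection, and $X$ is the logarithmic gradient of the bubble $\rho^{-(n-2)/2}$. Direct computation gives
\begin{equation}\label{alg}
|\Phi|=1,\qquad \partial_i\Phi\cdot\partial_j\Phi=\frac{4\mu^2}{\rho^2}\delta_{ij},\qquad
\dive X+|X|^2=-n(n-2)\frac{\mu^2}{\rho^2},\qquad r|X|\leq n-2 .
\end{equation}

\subsection{The second variation}

\begin{proposition}\label{var}
Let $u$ be a minimizing solution, $\lambda=\lambda_{h,f,\g}$, and $\varphi\in C^\infty(M)$. Then
\begin{equation}\label{first}
I_h(\varphi u)=\lambda\int_Mf\varphi^2u^p\dv+\int_Mu^2|\nabla\varphi|_{\g}^2\dv .
\end{equation}
If moreover $\int_Mf\varphi u^p\dv=0$, then
\begin{equation}\label{second}
\frac{4\lambda}{n-2}\int_Mf\varphi^2u^p\dv\leq\int_Mu^2|\nabla\varphi|_{\g}^2\dv .
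\end{equation}
\end{proposition}

\begin{proof}
Multiplying the equation by $\varphi^2u$ and integrating gives \eqref{first}. If $\int f\varphi u^p\dv=0$, then for small $s$ minimality gives
\[
\lambda+s^2I_h(\varphi u)=I_h\big((1+s\varphi)u\big)\geq\lambda\Big(\int_Mf(1+s\varphi)^pu^p\dv\Big)^{2/p}.
\]
The right side is $\lambda+(p-1)\lambda s^2\int f\varphi^2u^p\dv+o(s^2)$. Compare the coefficients of $s^2$, and use \eqref{first} and $p-2=\frac4{n-2}$.
\end{proof}

\subsection{The choice of a centre}

\begin{proposition}\label{centre}
Let $3\delta$ be less than the injectivity radius of $M$. Let $\sigma$ be a nonzero nonnegative measure with bounded density, supported in a ball $B(x_0,\delta)$. There exist $\mu>0$ and $a\in M$, with $d_{\g}(a,x_0)\leq2\delta$, such that $\int\Phi\,d\sigma=0$ in normal coordinates centred at $a$.
\end{proposition}

\begin{proof}
Consider the continuous function
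\[
G(a,\mu)=\int_M\log\Big(\mu+\frac{d_{\g}(a,y)^2}{\mu}\Big)\,d\sigma(y),\qquad a\in M,\ \mu>0 .
\]
As $\int|\log d_{\g}(a,y)|\,d\sigma(y)$ is bounded in $a$, we have $G\geq\sigma(M)|\log\mu|-C$. So $G$ attains its minimum at some $(a,\mu)$. Here $d_{\g}(a,x_0)\leq2\delta$, for otherwise each point of $\supp\sigma$ would be closer to $x_0$ than to $a$. Hence $\supp\sigma\subset B(a,3\delta)$, and $G$ is smooth near $(a,\mu)$. Since $\nabla_ad_{\g}(a,y)^2=-2\exp_a^{-1}y$, the equations $\nabla_aG=0$ and $\partial_\mu G=0$ read $\int x\rho^{-1}d\sigma=0$ and $\int(\mu^2-r^2)\rho^{-1}d\sigma=0$.
\end{proof}

\subsection{The weighted energy}

Put $\beta=\dfrac{n^2-4}{8(n-1)}$.

\begin{proposition}\label{moment}
Let $\mu>0$, $0<R\leq1$, $v\in C_c^\infty(B(0,R))$ and $\psi\in C^3(\overline{B(0,R)})$. Set $Y=\nabla v-vX$ and $N=\int(v^2+|Y|^2)\,dx$. Then
\[
\Big|\int\big(\psi-\psi(0)\big)|\nabla v|^2dx+\beta\,\triangle_e\psi(0)\int v^2dx\Big|
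\leq C\big(|\nabla\psi(0)|+R\|\psi\|_{C^3}\big)N,
\]
where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $q$ be a homogeneous polynomial of degree $d\in\{1,2\}$ with $|q|\leq r^d$. From $\nabla v=vX+Y$ and $r|X|\leq n-2$ we get
\[
\int q|\nabla v|^2dx=\int q|X|^2v^2dx+O(R^{d-1}N),\qquad \int r^3|\nabla v|^2dx=O(RN).
\]
The vector field
\[
Z=\frac{n+d}{2d(n-2)}\nabla q+\frac{q\,x}{\rho}
\]
satisfies $|Z|\leq CR^{d-1}$ on $B(0,R)$. Using $x\cdot\nabla q=d\,q$, we find
\[
\dive Z+2X\cdot Z=-\frac{n+d}{2d(n-2)}\triangle_eq-\frac{2(n-1)}{(n-2)^2}\,q|X|^2 .
\]
Integrating $\dive(v^2Z)$ gives $\int v^2(\dive Z+2X\cdot Z)\,dx=-2\int v\,Y\cdot Z\,dx=O(R^{d-1}N)$. Therefore
\[
\int q|\nabla v|^2dx=-\frac{(n-2)(n+d)}{4d(n-1)}\,\triangle_eq\int v^2dx+O(R^{d-1}N).
\]
For $d=1$ we have $\triangle_eq=0$, and for $d=2$ the coefficient is $-\beta$. Apply this, by linearity, to the linear and quadratic Taylor terms of $\psi$ at $0$. The Taylor remainder is at most $C\|\psi\|_{C^3}r^3$.
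\end{proof}

\subsection{Principle of the proof}

Take minimizing solutions $u_k$ for $h_k$. The only case to exclude is that they tend weakly to $0$. They then concentrate at a maximum point of $f$, and can be truncated near it at a cost $o(\|u_k\|_{L^2}^2)$. Testing \eqref{second} with the components of $\Phi$ shows that $Y=\nabla v-vX$ is $O(\|u_k\|_{L^2})$ in $L^2$, where $v$ is the truncated function. Proposition~\ref{moment} then evaluates the error terms in the Euclidean Sobolev inequality, and the outcome contradicts \eqref{star}.

\section{Proof of Theorem \ref{main}}

\subsection{Setup}

Dividing $f$ by a constant, we assume $\sup_Mf=1$. We pass to subsequences without changing notation. For large $k$ the operators $\triangle_{\g}+h_k$ are uniformly coercive. Aubin's theorem gives minimizing solutions $u_k$:
\[
\triangle_{\g}u_k+h_ku_k=\lambda_kfu_k^{p-1},\qquad\int_Mfu_k^p\dv=1,\qquad 0<\lambda_k=I_{h_k}(u_k)<K^{-2}.
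\]
They are bounded in $H_1^2(M)$. We may suppose that $\lambda_k\to\lambda$, and that $u_k\to u\geq0$ weakly in $H_1^2$, strongly in $L^2$ and almost everywhere. Then $\triangle_{\g}u+hu=\lambda fu^{p-1}$ weakly.

Suppose $u\not\equiv0$, and let $m=\int fu^p\dv$. Coercivity and lower semicontinuity give $0<I_h(u)=\lambda m\leq\lambda$, so $0<m\leq1$. As $h$ is weakly critical,
\[
K^{-2}m^{2/p}\leq I_h(u)=\lambda m\leq K^{-2}m .
\]
Hence $m=1$ and $\lambda=K^{-2}$. Thus $u$ attains the infimum. It is smooth and positive, and the theorem holds.

It remains to exclude $u\equiv0$. From now on we assume that
\[
\ve_k:=\|u_k\|_{L^2(M)}\longrightarrow0 .
\]

\subsection{Concentration}

\begin{proposition}\label{point}
There is a point $x_0$ with $f(x_0)=1$ such that $u_k^p\dv$ converges weakly to the Dirac mass at $x_0$.
\end{proposition}

\begin{proof}
Let $\nu$ be a weak limit of $u_k^p\dv$. Apply \eqref{sobM} to $\varphi u_k$, use \eqref{first}, and let $k\to\infty$ and then $A\to K^2$. This gives
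\[
\|\varphi\|_{L^p(\nu)}^2\leq K^2\lambda\int f\varphi^2d\nu,\qquad\varphi\in C^\infty(M).
\]
For $\varphi=1$ we obtain $\nu(M)^{2/p}\leq1=\int f\,d\nu\leq\nu(M)$. So $\nu$ is a probability measure carried by $\{f=1\}$, and $\|\varphi\|_{L^p(\nu)}\leq\|\varphi\|_{L^2(\nu)}$ for all $\varphi$. By the equality case of H\"older's inequality, every smooth $|\varphi|$ is constant $\nu$-almost everywhere. Hence $\nu$ is a Dirac mass.
\end{proof}

\begin{proposition}[$L^2$-concentration]\label{L2}
For every compact set $F\subset M\setminus\{x_0\}$,
\[
\int_F(u_k^2+u_k^p)\dv=o(\ve_k^2).
\]
\end{proposition}

\begin{proof}
Let $\zeta$ be smooth and vanish near $x_0$. By coercivity, \eqref{first} and H\"older's inequality,
\[
c\|\zeta u_k\|_{H_1^2}^2\leq K^{-2}\|u_k\|_{L^p(\supp\zeta)}^{p-2}\|\zeta u_k\|_{L^p}^2+C_\zeta\,\ve_k^2 .
\]
By Proposition~\ref{point} and \eqref{sobM}, the first term on the right is absorbed for large $k$. So $w_k=u_k/\ve_k$ is bounded in $H_1^2$, hence in $L^p$, locally in $M\setminus\{x_0\}$. In particular $\int_Fu_k^p\dv=O(\ve_k^p)=o(\ve_k^2)$.

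We may suppose that $w_k\to w\geq0$ weakly in $L^2(M)$ and strongly in $L^2_{loc}(M\setminus\{x_0\})$. We must show that $w=0$. Since $(\triangle_{\g}+h_k)w_k=\lambda_k\ve_k^{p-2}fw_k^{p-1}$, we have $(\triangle_{\g}+h)w=0$ in distributions on $M\setminus\{x_0\}$.

Let $\phi$ be the smooth solution of $(\triangle_{\g}+h)\phi=1$ on $M$. Let $\zeta_s$ be a cut-off equal to $0$ on $B(x_0,s)$ and to $1$ outside $B(x_0,2s)$, with derivatives of order $j\leq2$ bounded by $Cs^{-j}$. Testing the equation of $w$ with $\zeta_s\phi$ gives
\[
\int_{M\setminus B(x_0,2s)}w\dv\leq Cs^{-2}\int_{B(x_0,2s)}w\dv\leq Cs^{\frac{n-4}2}\|w\|_{L^2(B(x_0,2s))}.
\]
As $n\geq4$, the right side tends to $0$ with $s$. Hence $w=0$.
\end{proof}

A diagonal extraction now gives radii $\delta_k\to0$ and cut-offs $\eta_k\in C_c^\infty(B(x_0,\delta_k))$, with $0\leq\eta_k\leq1$ and $\eta_k=1$ near $x_0$, such that
\begin{equation}\label{cut}
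\int_Mu_k^2|\nabla\eta_k|_{\g}^2\dv+\int_{\{\eta_k<1\}}(u_k^2+u_k^p)\dv=o(\ve_k^2).
\end{equation}
We drop the index $k$ from $u_k,\eta_k,\ve_k,\delta_k$, and put $v=\eta u$. By \eqref{first} and \eqref{cut},
\begin{equation}\label{trunc}
\int_Mv^2\dv=\ve^2+o(\ve^2),\qquad\int_Mfv^p\dv=1+o(\ve^2),\qquad I_{h_k}(v)=\lambda_k+o(\ve^2).
\end{equation}

For large $k$, the function $f$ is positive on $B(x_0,\delta)$. Proposition~\ref{centre}, applied to $\sigma=\eta fu^p\dv$, gives a scale $\mu=\mu_k$ and a centre $a=a_k\to x_0$. We work in normal coordinates at $a$, in which $\supp v\subset B(0,3\delta)$. Writing $dv_{\g}=\theta\,dx$, we have the standard formulas
\begin{equation}\label{normal}
\g^{ij}=\delta^{ij}+O(r^2),\qquad\sum_j\g^{ij}x^j=x^i,\qquad\theta=1-\tfrac16\mathrm{Ric}_{ij}(a)x^ix^j+O(r^3).
\end{equation}
The second one is Gauss's lemma. On a ball of fixed radius, the derivatives of $\theta$ are bounded independently of $a$, and $\nabla\theta=O(r)$. All constants below are independent of $k$; no information on the size of $\mu$ is needed.

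\begin{proposition}[Main estimate]\label{key}
The field $Y=\nabla v-vX$ satisfies $\int|Y|^2dx=O(\ve^2)$.
\end{proposition}

\begin{proof}
By the choice of $(a,\mu)$, inequality \eqref{second} applies to each of the $n+1$ functions $\varphi=\eta\Phi_l$. By \eqref{alg}, \eqref{normal} and $\mu^2r^2\leq\rho^2$,
\[
\sum_l(\eta\Phi_l)^2=\eta^2,\qquad
\sum_l|\nabla(\eta\Phi_l)|_{\g}^2=|\nabla\eta|_{\g}^2+\eta^2\Big(\frac{4n\mu^2}{\rho^2}+O(1)\Big).
\]
Summing over $l$ and using \eqref{cut}, we get
\[
\lambda_k\int_Mf\eta^2u^p\dv\leq n(n-2)\int\frac{\mu^2}{\rho^2}v^2\dv+O(\ve^2).
\]
By \eqref{first} and \eqref{cut}, the left side is $\int|\nabla v|_{\g}^2\dv+O(\ve^2)$. On the other hand $\dive_{\g}X=\dive X+X\cdot\nabla\log\theta=\dive X+O(1)$. Gauss's lemma, an integration by parts and \eqref{alg} therefore give
\begin{align*}
\int\g^{ij}Y_iY_j\dv&=\int\Big(|\nabla v|_{\g}^2+\big(\dive_{\g}X+|X|^2\big)v^2\Big)\dv\\
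&=\int|\nabla v|_{\g}^2\dv-n(n-2)\int\frac{\mu^2}{\rho^2}v^2\dv+O(\ve^2)\ \leq\ C\ve^2.\qedhere
\end{align*}
\end{proof}

\subsection{End of the proof}

As $X$ is radial, Gauss's lemma gives $|\nabla v|_{\g}^2-|\nabla v|^2=(\g^{ij}-\delta^{ij})Y_iY_j=O(\delta^2)|Y|^2$. With Proposition~\ref{key} and \eqref{trunc}, this yields
\begin{equation}\label{upper}
\int\theta|\nabla v|^2dx+h(x_0)\ve^2=I_{h_k}(v)+o(\ve^2)\leq K^{-2}+o(\ve^2).
\end{equation}
Set $\omega=(f\theta)^{1/p}$. It is smooth, with uniformly bounded derivatives, on a ball of fixed radius. By \eqref{trunc} we have $\int(\omega v)^pdx=1+o(\ve^2)$. So \eqref{sobR} and an integration by parts give
\begin{equation}\label{lower}
K^{-2}+o(\ve^2)\leq\int|\nabla(\omega v)|^2dx=\int\omega^2|\nabla v|^2dx+\int(\omega\triangle_e\omega)\,v^2dx .
\end{equation}

Recall that $f(a)\to1$ and $\nabla f(a)\to0$. By \eqref{normal}, $\theta(0)=1$, $\nabla\theta(0)=0$ and $\triangle_e\theta(0)=\frac13S_{\g}(a)$. Hence, with $T=\triangle_{\g}f(x_0)+\frac13S_{\g}(x_0)$,
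\[
\omega(0)\to1,\qquad\nabla\omega(0)\to0,\qquad\triangle_e\omega(0)\to\frac Tp,\qquad\triangle_e(\omega^2)(0)\to\frac{2T}p .
\]
Put $\psi=\theta-\omega^2$. Combining \eqref{upper} and \eqref{lower}, we obtain
\[
\int\psi|\nabla v|^2dx+\Big(h(x_0)-\frac Tp\Big)\ve^2\leq o(\ve^2).
\]
Now $\psi(0)=1-f(a)^{2/p}\geq0$ and $\nabla\psi(0)\to0$. Apply Proposition~\ref{moment} with $R=3\delta\to0$, noting that $N=O(\ve^2)$ by Proposition~\ref{key}:
\[
\int\psi|\nabla v|^2dx\geq-\beta\Big(\frac13S_{\g}(x_0)-\frac{2T}p\Big)\ve^2+o(\ve^2).
\]
Divide the last two inequalities by $\ve^2$ and let $k\to\infty$. Since $\frac{2\beta-1}{p}=\frac{(n-2)(n-4)}{8(n-1)}$, we find
\[
h(x_0)\leq\frac\beta3S_{\g}(x_0)-\frac{2\beta-1}{p}\,T
=\frac{n-2}{4(n-1)}S_{\g}(x_0)-\frac{(n-2)(n-4)}{8(n-1)}\triangle_{\g}f(x_0).
\]
As $f(x_0)=1=\sup_Mf$, this contradicts \eqref{star}. The weak limit of $(u_k)$ is therefore nonzero, and Theorem~\ref{main} is proved.\qed

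\section{Final remarks}

The assumption $n\geq4$ was used only in the last step of Proposition~\ref{L2}, where it makes an isolated $L^2$ singularity removable. In dimension $3$ the Green function belongs to $L^2$, and this step fails.

Let $B_0(\g)$ be the least $B$ for which \eqref{sobM} holds with $A=K^2$. For $f=1$ and $h=K^{-2}B_0(\g)$, Theorem~\ref{main} gives the result of Djadli and Druet \cite{DD}: if $n\geq4$ and $B_0(\g)>\frac{n-2}{4(n-1)}K^2\max_MS_{\g}$, then the optimal Sobolev inequality has an extremal function.

The argument depends on the minimality of the $u_k$, through \eqref{second}. It does not give the pointwise description of concentrating solutions developed in \cite{C,DHR}, which Theorem~\ref{main} turns out not to require.

\begin{thebibliography}{99}
\bibitem{A1} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.
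\bibitem{A2} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, \emph{J. Math. Pures Appl.} 55 (1976), 269--296.
\bibitem{CM} J. S. Case and D. Mengesha, The sharp $L^2$-Michael--Simon inequality, arXiv:2610.12309.
\bibitem{CY} S.-Y. A. Chang and P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, \emph{Ann. of Math.} 142 (1995), 171--212.
\bibitem{C} S. Collion, Critical functions and elliptic PDE on compact Riemannian manifolds, \emph{Adv. Differential Equations} 12 (2007), 55--120; arXiv:1010.0336.
\bibitem{DD} Z. Djadli and O. Druet, Extremal functions for optimal Sobolev inequalities on compact manifolds, \emph{Calc. Var. Partial Differential Equations} 12 (2001), 59--84.
\bibitem{DE} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, \emph{Acta Math.} 157 (1986), 23--48.
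\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.
\bibitem{FJWX} R. L. Frank, T. Jin, H.-Y. Wang and J. Xiong, Sharp Sobolev inequalities under first moment constraints, arXiv:2610.20001.
\bibitem{FKK} R. L. Frank, T. K\"onig and H. Kova\v{r}\'{\i}k, Energy asymptotics in the Brezis--Nirenberg problem. The higher-dimensional case, arXiv:1910.11036.
\bibitem{FL} R. L. Frank and E. H. Lieb, A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality, \emph{Oper. Theory Adv. Appl.} 219 (2012), 55--67.
\bibitem{HV} E. Hebey and M. Vaugon, From best constants to critical functions, \emph{Math. Z.} 237 (2001), 737--767.
\bibitem{H} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1645--1648.
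\bibitem{LR} Y. Y. Li and T. Ricciardi, A sharp Sobolev inequality on Riemannian manifolds, arXiv:math/0201232.
\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.
\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.
\bibitem{Tr} N. S. Trudinger, Remarks concerning the conformal deformation of Riemannian structures on compact manifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 265--274.
\end{thebibliography}

\end{document}
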